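\documentclass[letterpaper]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{MainThm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Asm}[Thm]{Assumption}
\theoremstyle{remark}
\newtheorem{Facts}[Thm]{Facts}
\newtheorem*{uRem}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\poss}{poss}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}
\newcommand{\cont}{\mathfrak c}
\newcommand{\SN}{\mathcal{SN}}
\newcommand{\Mg}{\mathcal M}
\newcommand{\rs}{\mathord{\upharpoonright}}
\newcommand{\cat}{{}^\frown}
\newcommand{\cut}[1]{\mathbin{|_{#1}}}

\begin{document}

\title[The generalized Borel conjecture and large continuum]
{Decisive cuts, the generalized Borel conjecture\\ and large continuum}
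\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The generalized Borel conjecture says that a set of reals has strong
  measure zero if and only if its size is less than the continuum.
  Corazza forced it with $2^{\aleph_0}=\aleph_2$.

  We show that it is consistent with arbitrarily large continuum, for
  example with $2^{\aleph_0}=\aleph_3$. In our model the meager ideal has
  cofinality $\aleph_1$, and every perfectly meager set has strong measure
  zero.

  The forcing is a variant of the countable support product of creature
  forcings. Its creatures have a property resembling the decisiveness of
  Kellner and Shelah, on a well-ordered index set. Each generic real then guesses the reals below
  it, while a new real can run away from a sequence of guesses made below
  it.
\end{abstract}
\maketitle

\section{Introduction}

Corazza's article {\em The generalized Borel conjecture and strongly proper
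orders}~\cite{Co} treats the version of Borel's conjecture in which
``countable'' is replaced by ``of size less than $\cont=2^{\aleph_0}$''.
The notions involved are these:

Let $\bar k=(k_j)_{j\in\omega}$ be a sequence of natural numbers. A
{\em $\bar k$-cover} of $X\subseteq2^\omega$ is a sequence
$(s_j)_{j\in\omega}$ with $s_j\in2^{k_j}$ such that every $x\in X$ extends
$s_j$ for infinitely many $j$. The set $X$ has {\em strong measure zero} if
it has a $\bar k$-cover for every $\bar k$. We write $\SN$ for the ideal of
these sets and $\Mg$ for the meager ideal. The {\em generalized Borel
conjecture} is the statement
\[
  \SN=[2^\omega]^{<\cont}.
\]
A set $X$ is {\em perfectly meager} if $X\cap H$ is meager in $H$ for every
perfect set $H$. Both notions transfer between $2^\omega$ and $\mathbb R$ by
binary expansion, so we only work in $2^\omega$.

Corazza proved:
\begin{quote}
  The generalized Borel conjecture is consistent with $\cont=\aleph_2$.
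\end{quote}
Goldstern, Judah and Shelah~\cite{GJS} gave another model, again with
$\cont=\aleph_2$. Borel's original conjecture, forced by Laver~\cite{La}, is
consistent with large continuum by a theorem of Judah, Shelah and
Woodin~\cite{JSW}. The cardinal characteristics of $\SN$ have also been
separated with large continuum~\cite{CMR,BCM}. But to our knowledge it has
remained open whether the generalized Borel conjecture is consistent with
$\cont>\aleph_2$, and even whether $\SN=[2^\omega]^{<\kappa}$ can hold for
any $\kappa>\aleph_2$.

We answer both questions:
\begin{MainThm}\label{thm:gbc}
  Assume CH. Let $\lambda\geq\aleph_2$ be a regular cardinal with
  $\mu^{\aleph_0}<\lambda$ for all $\mu<\lambda$. Then there is a proper,
  $\aleph_2$-cc, $\omega^\omega$-bounding forcing $P$ which forces
  \[
    \cont=\lambda,\qquad \cof(\Mg)=\aleph_1,\qquad
    \SN=[2^\omega]^{<\cont}.
  \]
\end{MainThm}
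The hypothesis holds for $\lambda=\aleph_n$ with $2\leq n<\omega$. Under GCH
it holds for every regular $\lambda\geq\aleph_2$ that is not the successor of
a cardinal of countable cofinality. In the extension,
$\add(\SN)=\cov(\SN)=\non(\SN)=\cof(\SN)=\lambda$, although
$\mathfrak d=\aleph_1$.

Miller~\cite{Mi83} showed that the Sacks model has no perfectly meager set of
size $\cont$. Bartoszy\'nski and Shelah~\cite{BS} built a model of
$\cont=\aleph_2$ in which every perfectly meager set is universally null.
Strong measure zero sets are universally null, so the following gives a
stronger inclusion, and with large continuum:
\begin{MainThm}\label{thm:pm}
  The same $P$ forces that every perfectly meager set has size less than
  $\cont$, and hence has strong measure zero.
\end{MainThm}

The usual constructions do not reach Theorem~\ref{thm:gbc}. Countable support
iterations stop at $\aleph_2$. Finite support iterations add Cohen reals, and
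these produce large strong measure zero sets. A plain product is too
symmetric. Some coordinate has to add a $\bar k$-cover of a given small set,
and in a product this cover also catches the generic reals of all the other
coordinates.

Our general setting is that of Kellner and Shelah in {\em Decisive creatures and
large continuum}~\cite{KS}, continued in~\cite{KS2,FGKS}. They modify the
countable support product of creature forcings so that it keeps fusion and
the $\aleph_2$-cc. Their creatures are {\em decisive}: they have small
successors as well as big ones. Using the small ones, they reduce a name for
a slalom to a few possible values at each height. A big creature at another
coordinate then runs away from all of these values, at every height.

Our argument resembles this, with a notion of decisiveness that refers to the order
of the coordinates. A creature is a union of small pieces. Each piece moves
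a cut through the coordinates, and the choice of the piece is big. Higher
coordinates may depend on the piece, so they only have to run away from a few
values. They do not see where the cut lies below them, and this gives the
$\aleph_2$-cc. We allow creatures to be glued, as in~\cite{RS}, and therefore
do not need halving.

Some other ingredients are older as well. A single coordinate of $P$ is a
relative of Miller's infinitely equal forcing~\cite{Mi81}. Choosing $\bar k$
from the rate at which a new real splits is the strategy used for iterations
in~\cite{Co,GJS}. Finite tables of rows that agree on prescribed sets of
coordinates are familiar from degree theory~\cite{Le}.

No result on creatures is quoted. We use the basic theory of proper forcing,
and two standard facts from~\cite[Chapter~2]{BJ}:
$\cof(\Mg)=\max(\mathfrak d,\non(\Mg))$, and $\non(\Mg)$ is the least size of
a family in $\omega^\omega$ such that every function agrees infinitely often
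with some member of the family. Stronger conditions are smaller.

\subsection*{Annotated contents}
The first part constructs the forcing:
\begin{list}{}{\setlength{\leftmargin}{0.5cm}\addtolength{\leftmargin}{\labelwidth}}
  \item[Section~\ref{sec:creatures}, p.~\pageref{sec:creatures}.]
    We define cuts, creatures and decisiveness.
  \item[Section~\ref{sec:product}, p.~\pageref{sec:product}.]
    We define $P$ and prove the $\aleph_2$-cc, pure decision and fusion.
    We also get $\cof(\Mg)=\aleph_1$.
\end{list}
The second part determines the small sets in the extension:
\begin{list}{}{\setlength{\leftmargin}{0.5cm}\addtolength{\leftmargin}{\labelwidth}}
  \item[Section~\ref{sec:guess}, p.~\pageref{sec:guess}.]
    Each generic real guesses the reals read below its coordinate. So sets
    of size less than $\lambda$ have strong measure zero.
  \item[Section~\ref{sec:read}, p.~\pageref{sec:read}.]
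    If a real cannot be read below $\xi$, then it can be steered by
    ``switches'' that only involve coordinates from $\xi$ on.
  \item[Section~\ref{sec:run}, p.~\pageref{sec:run}.]
    We set the switches so that the real runs away from a given cover. This
    proves Theorem~\ref{thm:gbc}.
  \item[Section~\ref{sec:pm}, p.~\pageref{sec:pm}.]
    The same preparation proves Theorem~\ref{thm:pm}.
\end{list}

\section{creatures and cuts}\label{sec:creatures}

\begin{Asm}\label{asm}
  CH holds and $\lambda$ is as in Theorem~\ref{thm:gbc}. We fix a sequence
  $(f_\alpha)_{\alpha<\lambda}$ of functions from $\omega$ to
  $\omega\setminus\{0,1,2\}$ in which every such function occurs unboundedly
  often.
\end{Asm}

Elements of $\lambda$ are called {\em coordinates}, and elements of $\omega$
{\em levels}. Let $u\subseteq\lambda$ be countable and $J\subseteq\omega$ an
interval. A {\em row} on $u\times J$ is a function $z$ with this domain such
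that $z(\alpha,n)<f_\alpha(n)$. We write $z\rs u'$ for the restriction to the
coordinates in $u'$, and $z^{<m}$ for the restriction to the levels below
$m$. Rows on adjacent intervals can be concatenated, written $z\cat z'$.

Let $Z_u$ be the space of rows on $u\times\omega$. It is compact, metrizable
and zero-dimensional. So its nonempty closed subsets are retracts, and
continuous functions on them extend to $Z_u$ without enlarging the range. We
use this tacitly.

\begin{Def}\label{def:creature}
  \begin{itemize}
    \item For rows $z,y$ on $u\times J$ and an ordinal $c$, the row
      $z\cut{c}y$ agrees with $z$ on the coordinates below $c$ and with $y$
      on the others. We call $c$ the {\em cut}.
    \item A {\em creature} on $u\times J$, for finite $J\neq\emptyset$, is
      a nonempty finite set of rows on $u\times J$.
    \item Let $C\subseteq u$ be finite. A creature $K$ is {\em decisive for
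      $C$} if there are a row $z$ and a nonempty finite set $Y$ of rows such
      that $K$ includes
      \[
        K(z,Y,C)=\{z\}\cup\{z\cut{c}y:\ c\in C,\ y\in Y\},
      \]
      and such that
      \begin{equation}\label{eq:big}
        \text{for each }c\in C\text{ there is an }n\in J\text{ with }
        \{y(c,n):\ y\in Y\}=f_c(n).
      \end{equation}
      We call $(z,Y)$ a {\em witness} for $C$, and $z$ its {\em base row}.
  \end{itemize}
\end{Def}

So $K(z,Y,C)$ is small in one sense and big in another. For fixed $y$ it
leaves at most $|C|+1$ possibilities, however large $u$ and $J$ are. On the
other hand, by~\eqref{eq:big} we can prescribe the value at $(c,n)$ without
disturbing the base row below $c$.

\begin{Facts}\label{facts:cuts}
  \begin{enumerate}
    \item $z\cut{d}(z\cut{c}y)=z\cut{\max(c,d)}y$.
    \item $z\cut{c}y=z\cut{c'}y$, where $c'$ is the least element of $u$ that
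      is $\geq c$. If there is no such element, then $z\cut{c}y=z$.
    \item A witness for $C$ is a witness for every subset of $C$.
    \item Enlarge $u$ or $J$, and extend all rows of $K$ by one and the same
      assignment on the new entries. We call this {\em padding}. It preserves
      decisiveness for $C$: pad the witness in the same way.
  \end{enumerate}
\end{Facts}

\section{A variant of the product, properness of $P$}\label{sec:product}

\begin{Def}
  A condition $p\in P$ consists of a countable set
  $\dom(p)\subseteq\lambda$, a partition of $\omega$ into consecutive finite
  intervals $J_b$ ($b\in\omega$), and creatures $p(b)$ on
  $\dom(p)\times J_b$, such that
  \begin{equation}\label{eq:cond}
    \text{for each finite }C\subseteq\dom(p),\text{ infinitely many }p(b)
    \text{ are decisive for }C.
  \end{equation}
  The $J_b$ are the {\em blocks} of $p$, and their minima are its
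  {\em boundaries}. A {\em $p$-row} on $[m,m')$, where $m$ is a boundary and
  $m'$ is a boundary or $\omega$, is a concatenation of one row from each of
  the corresponding creatures. We use the following notation:
  \begin{itemize}
    \item $[p]$ is the set of $p$-rows on $\omega$, the {\em branches} of $p$.
    \item $\poss(p,m)$ is the finite set of $p$-rows on $[0,m)$, the
      {\em histories} of length $m$.
    \item For $t\in\poss(p,m)$, the condition $p\wedge t$ results from
      replacing each creature below $m$ by the single row chosen by $t$.
  \end{itemize}
  We set $q\leq p$ if $\dom(q)\supseteq\dom(p)$ and $w\rs\dom(p)\in[p]$ for
  all $w\in[q]$.
\end{Def}

The set $[p]$ is closed in $Z_{\dom(p)}$, and the histories determine a
clopen base for it. It is the product of the creatures of $p$. So we may
change a branch on any set of blocks, using other rows of these creatures,
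and we obtain a branch again.

\begin{Lem}\label{lem:domain}
  For each countable $u\subseteq\lambda$, the conditions $q$ with
  $u\subseteq\dom(q)$ are dense.
\end{Lem}

\begin{proof}
  Given $p$, enumerate $u\setminus\dom(p)$ as $\alpha_0,\alpha_1,\dots$. Let
  $q(b)$ consist of all extensions of rows of $p(b)$ that vanish at the
  coordinates $\alpha_i$ with $i\geq b$. Let $C\subseteq\dom(q)$ be finite.
  Take $b$ so large that $\alpha_i\in C$ implies $i<b$, and such that $p(b)$
  is decisive for the set of the $\min(\dom(p)\setminus c)$, $c\in C$, that
  exist. Extend the base row of a witness by zeros, and its other rows in all
  permitted ways. By~\ref{facts:cuts}(2), this gives a witness for $C$ in
  $q(b)$.
\end{proof}

Let $G$ be generic. For each $\alpha$ and $n$ there is a condition in $G$
whose branches all take the same value at $(\alpha,n)$. We call this value
$g(\alpha,n)$, and write $\dot g$ for the name of $g$. If $m$ is a boundary of
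$p$, then the $q\leq p$ whose branches all agree below $m$ are dense below
$p$, and each of them lies below some $p\wedge t$. So for $p\in G$ we get
\[
  g\rs\dom(p)\in[p]\qquad\text{and}\qquad
  p\wedge(g\rs\dom(p))^{<m}\in G.
\]
Closed sets and continuous functions from $V$ are reinterpreted in $V[G]$ as
usual. The statements we make about all branches of a condition are at most
$\Pi^1_1$, and therefore absolute.

\begin{Def}
  The conditions $p$ and $p^*$ are {\em twins} if they have the same blocks
  and there is an order isomorphism $\pi:\dom(p)\to\dom(p^*)$ such that $\pi$
  is the identity on $\dom(p)\cap\dom(p^*)$, $f_{\pi(\alpha)}=f_\alpha$ for
  all $\alpha$, and $p(b)=\{v\circ\pi:\ v\in p^*(b)\}$ for all $b$.
\end{Def}
Here $v\circ\pi$ denotes the row $(\alpha,n)\mapsto v(\pi(\alpha),n)$.

\begin{Lem}\label{lem:cc}
  Twins are compatible, and $P$ is $\aleph_2$-cc.
\end{Lem}

\begin{proof}
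  By CH there are only $\aleph_1$ many isomorphism types of conditions. So
  the $\Delta$-system lemma provides two twins among any $\aleph_2$ many
  conditions.

  Let $p,p^*$ be twins. Set $\dom(r)=\dom(p)\cup\dom(p^*)$, and let $r(b)$
  consist of all rows $v$ with $v\rs\dom(p)\in p(b)$ and $v\circ\pi\in p(b)$.
  A row $y$ on $\dom(p)\times J_b$ has a unique extension $y^+$ to $\dom(r)$
  with $y^+\circ\pi=y$, since $\pi$ fixes the common coordinates. In
  particular $r(b)$ is nonempty.

  Given a finite $C\subseteq\dom(r)$, let $C'$ consist of the ordinals
  \[
    \min(\dom(p)\setminus c)\quad\text{and}\quad
    \pi^{-1}\bigl(\min(\dom(p^*)\setminus c)\bigr)\qquad(c\in C),
  \]
  as far as they exist. Let $(z,Y)$ be a witness for $C'$ in $p(b)$. For
  $c\in C$, $y\in Y$ and $v=z^+\cut{c}y^+$, both $v\rs\dom(p)$ and $v\circ\pi$
  belong to $K(z,Y,C')$. So $v\in r(b)$. Moreover, each $c\in C$ lies in $C'$
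  or in $\pi[C']$, which gives~\eqref{eq:big}. Hence $r(b)$ is decisive for
  $C$. So $r$ is a condition, and $r\leq p,p^*$.
\end{proof}

We say that $q$ {\em reads $\dot x$ by $F$} if $F\in V$ is a continuous
function on $Z_{\dom(q)}$ and $q$ forces $\dot x=F(\dot g\rs\dom(q))$.

\begin{Thm}\label{thm:proper}
  $P$ is proper and $\omega^\omega$-bounding. If $(A_n)_{n\in\omega}\in V$ is
  a sequence of countable sets and $p\Vdash\dot x\in\prod_nA_n$, then some
  $q\leq p$ reads $\dot x$ by a function into $\prod_nA_n$.
\end{Thm}

\begin{proof}
  Write $q\leq_m p$ if $q\leq p$, $m$ is a boundary of both, they have the
  same blocks below $m$, and the creatures of $q$ on these blocks are paddings
  of those of $p$. In this case we identify $\poss(q,m)$ with $\poss(p,m)$.

  {\bf Pure decision:}\\
  Let $\dot\tau$ name an ordinal and let $m$ be a boundary of $p$. We find
  $q\leq_m p$ such that $q\wedge t$ decides $\dot\tau$ for each
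  $t\in\poss(q,m)$.

  We treat the finitely many $t$ in turn. Suppose $p'\leq_m p$ has been
  constructed. Choose $r\leq p'\wedge t$ deciding $\dot\tau$. We may assume
  that $r$ has only one history $t'$ of length $m'$, for some boundary
  $m'>m$ of $r$. Define $p''$ with domain $\dom(r)$ as follows. Below $m$,
  pad the creatures of $p'$ with the values of $t'$ at the new coordinates.
  On $[m,m')$ use the single row given by $t'$. From $m'$ on, use $r$. Then
  $p''\leq_m p'$, and $p''\wedge t$ has the same branches as $r$. The
  decisions made for earlier histories persist.

  {\bf Fusion:}\\
  Let $\dot\tau_i$ ($i\in\omega$) name ordinals. Set $p_0=p$ and $m_{-1}=0$.
  Given $p_i$, fix an enumeration of $\dom(p_i)$, and let $C_i$ contain the
  first $i$ elements of each $\dom(p_k)$, $k\leq i$. Choose a boundary $m_i$
  of $p_i$ such that some creature of $p_i$ between $m_{i-1}$ and $m_i$ is
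  decisive for $C_i$. Then choose $p_{i+1}\leq_{m_i}p_i$ by pure decision for
  $\dot\tau_i$.

  Each creature is from some step on only padded. So the sequence has a limit
  $q$ with domain $\bigcup_i\dom(p_i)$. It satisfies~\eqref{eq:cond}
  by~\ref{facts:cuts}(3,4). The sets $[p_i]$ are closed, so
  $q\leq_{m_i}p_{i+1}$ for all $i$. Hence the value of $\dot\tau_i$ is a
  function of the history of length $m_i$.

  This proves that $P$ is $\omega^\omega$-bounding, and it proves the
  statement about reading. For properness, let $N$ be a countable elementary
  submodel containing $P$ and $p$, let the $\dot\tau_i$ list its names for
  ordinals, and choose each $p_i$ in $N$. Then $q$ forces each $\dot\tau_i$
  into a finite set that belongs to $N$. So $q$ is $N$-generic.
\end{proof}

Together with Lemma~\ref{lem:cc}, this shows that $P$ preserves cardinals and
cofinalities. The next lemma will be used several times.

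\begin{Lem}\label{lem:freeze}
  Let $p\in P$, let $B\subseteq\omega$ be infinite, and let $O_i$
  ($i\in\omega$) be dense open subsets of $[p]$. Then there is a $q\leq p$
  with the same domain such that $[q]\subseteq\bigcap_iO_i$ and all nonzero
  boundaries of $q$ are in $B$.
\end{Lem}

\begin{proof}
  Let $(C_i)_{i\in\omega}$ be an increasing sequence of finite sets with union
  $\dom(p)$. At step $i$ we have a set $T$ of histories of $p$ of some length
  $m$, starting with the empty history. Going through the elements of $T$, we
  build a $p$-row $x_i$ starting at $m$ such that for each $t\in T$, all
  branches through $t\cat x_i$ lie in $O_i$. We prolong $x_i$ so that its
  interval contains some $a_i\in B$ with $a_i>m$, and so that the next
  creature $K_i$ of $p$ is decisive for $C_i$. We continue with the set of all
  $t\cat x_i\cat y$, where $t\in T$ and $y\in K_i$.

  Let $q$ have the boundaries $0,a_0,a_1,\dots$. Its first creature is a
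  single row, given by $x_0$. Its creature on $[a_i,a_{i+1})$ is $K_i$, padded
  with the appropriate parts of $x_i$ and $x_{i+1}$.
\end{proof}

\begin{Cor}\label{cor:meager}
  $P$ forces $\cof(\Mg)=\aleph_1$.
\end{Cor}

\begin{proof}
  We have $\mathfrak d=\aleph_1$ by CH and Theorem~\ref{thm:proper}. So it is
  enough to show that each $\dot x\in\omega^\omega$ agrees infinitely often
  with a function from $V$. Let $p$ read $\dot x$ by $F$. Choose
  $y\in\omega^\omega$ such that for each history $t$ and each $i$ there are
  $n>i$ and a branch $w$ through $t$ with $F(w)(n)=y(n)$. These are countably
  many requirements, and each can be met at a fresh $n$. Now apply
  Lemma~\ref{lem:freeze} to the sets
  $O_i=\{w\in[p]:\ (\exists n>i)\ F(w)(n)=y(n)\}$.
\end{proof}

\section{$P$ covers the small sets}\label{sec:guess}

\begin{Def}
  In $V[G]$, for $\xi<\lambda$, let $W_\xi$ be the set of all reals
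  $F(g\rs u)$, where $u\in V$ is a countable subset of $\xi$ and
  $F:Z_u\to2^\omega$ is a continuous function from $V$.
\end{Def}

By Assumption~\ref{asm}, $|W_\xi|<\lambda$. By Theorem~\ref{thm:proper},
$2^\omega$ is the increasing union of the $W_\xi$.

\begin{Lem}\label{lem:guess}
  Let $u\subseteq\delta<\lambda$ with $u$ countable, and let
  $F:Z_u\to\prod_nf_\delta(n)$ be continuous. Then $P$ forces that
  $\dot g(\delta,n)=F(\dot g\rs u)(n)$ for infinitely many $n$.
\end{Lem}

\begin{proof}
  Let $u\cup\{\delta\}\subseteq\dom(p)$. Choose an arbitrarily late block
  whose creature has a witness $(z,Y)$ for $\{\delta\}$, and let $n$ be as
  in~\eqref{eq:big}. Take a branch $w$ that follows $z$ on this block, and a
  $y\in Y$ with $y(\delta,n)=F(w\rs u)(n)$. Let $w'$ result from $w$ by
  replacing $z$ with $z\cut{\delta}y$. Then $w'\in[p]$ and $w'\rs u=w\rs u$,
  so $w'(\delta,n)=F(w'\rs u)(n)$. By continuity, $p\wedge w'^{<m}$ forces the
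  desired equality at $n$ for all sufficiently large boundaries $m$.
\end{proof}

\begin{Cor}\label{cor:small}
  $P$ forces that $\cont=\lambda$ and that every subset of $2^\omega$ of size
  less than $\lambda$ has strong measure zero.
\end{Cor}

\begin{proof}
  Such a set is included in some $W_\xi$, since $\lambda$ is regular. As $P$
  is $\omega^\omega$-bounding, it suffices to find a $\bar k$-cover of $W_\xi$
  for each $\bar k\in V$ with all $k_j\geq2$. Choose $\delta\geq\xi$ with
  $f_\delta(j)=2^{k_j}$ for all $j$, and view $g(\delta,j)$ as a binary
  sequence $s_j$ of length $k_j$. For $x\in W_\xi$, Lemma~\ref{lem:guess}
  applies to the sequence $(x\rs k_j)_{j\in\omega}$. So $(s_j)_{j\in\omega}$
  is a $\bar k$-cover of $W_\xi$.

  We have $\cont\leq\lambda$ since $2^\omega=\bigcup_{\xi<\lambda}W_\xi$, and
  $\cont\geq\lambda$ since $2^\omega$ does not have strong measure zero.
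\end{proof}

\section{reading a new real}\label{sec:read}

In this section we fix an ordinal $\xi<\lambda$ of uncountable cofinality, a
condition $p$ and a continuous $F:Z_{\dom(p)}\to2^\omega$ such that
\begin{equation}\label{eq:new}
  p\Vdash F(\dot g\rs\dom(p))\notin W_\xi.
\end{equation}
Set $R=\dom(p)\cap\xi$ and $D=\dom(p)\setminus\xi$. By~\eqref{eq:new}, $D$ is
nonempty. Set $d_0=\min(D)$.

\begin{Def}
  Let $C\subseteq D$ be finite. A {\em $C$-edge} is a pair $(x^0,x^1)$ of
  $p$-rows on the same interval such that $x^0\rs R=x^1\rs R$ and
  $x^0\cut{c}x^1$ is a $p$-row for all $c\in C$.
\end{Def}

The pair $(x,x)$ is a $C$-edge for every $p$-row $x$. Edges can be
concatenated, and they can be truncated at boundaries of $p$.

\begin{Lem}\label{lem:split}
  For each $t\in\poss(p,m)$ and each finite $C\subseteq D$ there is a $C$-edge
  $(x^0,x^1)$ on $[m,\omega)$ with $F(t\cat x^0)\neq F(t\cat x^1)$.
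\end{Lem}

\begin{proof}
  Suppose this fails for $t$ and $C$. We add one coordinate below $\xi$ which
  records the choice of the piece, and show that the real can then be read
  below $\xi$.

  Choose $\eta<\xi$ above all elements of $R$. Let $(C_i)_{i\in\omega}$ be an
  increasing sequence of finite sets with union $\dom(p)$ such that
  $C\cup\{d_0\}\subseteq C_0$. Fix a branch $w^*$ through $t$. Choose blocks
  $b_0<b_1<\dots$ of $p$ beyond $m$, with witnesses $(z_i,Y_i)$ for $C_i$. Let
  $I_i$ be the interval from the start of block $b_i$ to the start of block
  $b_{i+1}$. We choose $b_{i+1}$ so late that $|I_i|>|Y_i|$, and we pad
  $(z_i,Y_i)$ to $I_i$ using $w^*$.

  Fix an injection $y\mapsto n_y$ from $Y_i$ into $I_i\setminus\{\min I_i\}$.
  Extend $z_i$ to a row $\hat z_i$ that vanishes at the coordinate $\eta$. For
  $y\in Y_i$ and $a<f_\eta(\min I_i)$, extend $y$ to a row $\hat y_a$ with
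  \[
    \hat y_a(\eta,\min I_i)=a,\qquad \hat y_a(\eta,n_y)=1,\qquad
    \hat y_a(\eta,n)=0\text{ for the other }n\in I_i.
  \]
  Let $\hat Y_i$ be the set of these rows. Then $(\hat z_i,\hat Y_i)$
  satisfies~\eqref{eq:big} for $C_i\cup\{\eta\}$. Let $q$ have the creature
  $K(\hat z_i,\hat Y_i,C_i\cup\{\eta\})$ on $I_i$. Below $I_0$ it has the
  single row given by $w^*$ and by zeros at $\eta$. On $\dom(p)$, a cut at
  $\eta$ is the same as a cut at $d_0$. So $q$ is a condition below
  $p\wedge t$.

  For $w\in[q]$ we define $w^\flat\in[p]$. It equals $w\rs\dom(p)$, except
  that it equals $z_i$ on those $I_i$ where $w$ vanishes at $\eta$.

  First, $w^\flat$ is a continuous function of $w\rs(R\cup\{\eta\})$. Indeed,
  suppose that $w$ does not vanish on $\{\eta\}\times I_i$. Then its row on
  $I_i$ is $\hat z_i\cut{c}\hat y_a$ with $c\leq\eta$. The entries at $\eta$
  determine $y$, and $w$ agrees with $y$ on $D\times I_i$.

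  Second, $(w^\flat,w\rs\dom(p))$ is a $C$-edge. Indeed, if the two rows
  differ on $I_i$, then they are $z_i$ and $z_i\cut{c}y$ with $y\in Y_i$ and
  $c\in C_i\cap D$. These agree on $R$, and~\ref{facts:cuts}(1) takes care of
  the cuts in $C$.

  Both branches extend $t$, so our assumption gives
  $F(w\rs\dom(p))=F(w^\flat)$ for all $w\in[q]$. Therefore $q$ forces
  $F(\dot g\rs\dom(p))\in W_\xi$. This contradicts~\eqref{eq:new}.
\end{proof}

Let $t,t'$ be histories of length $m$. They are {\em separated} if
$F(w)\neq F(w')$ for all branches $w$ through $t$ and $w'$ through $t'$. By
compactness there is then a $k$ such that $F(w)\rs k\neq F(w')\rs k$ for all
these branches, and we say that they are {\em separated below $k$}. They are
{\em equivalent} if $F(t\cat y)=F(t'\cat y)$ for all $p$-rows $y$ on
$[m,\omega)$. Branches with different values under $F$ have separated initial
segments.

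\begin{Lem}\label{lem:uniform}
  Let $T\subseteq\poss(p,m)$, and let $C\subseteq D$ be finite.
  \begin{enumerate}
    \item There is a $C$-edge $(x^0,x^1)$ on a finite interval $[m,m')$ such
      that $t\cat x^0$ and $t\cat x^1$ are separated for all $t\in T$.
    \item There is a $p$-row $x$ on a finite interval $[m,m')$, $m'>m$, such
      that for all $t,t'\in T$, the histories $t\cat x$ and $t'\cat x$ are
      separated or equivalent.
  \end{enumerate}
\end{Lem}

\begin{proof}
  (1): We start with the empty edge and treat the elements of $T$ in turn.
  Suppose that $(x^0,x^1)$ has been built and $t$ is next.
  Lemma~\ref{lem:split} gives a $C$-edge $(y^0,y^1)$ with
  $F(t\cat x^0\cat y^0)\neq F(t\cat x^0\cat y^1)$. So for some $e\in\{0,1\}$,
  \[
    F(t\cat x^0\cat y^e)\neq F(t\cat x^1\cat y^1).
  \]
  The pair $(x^0\cat y^e,\,x^1\cat y^1)$ is a $C$-edge. Truncate it at a
  sufficiently late boundary. Separations obtained earlier persist.

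  (2): Treat the pairs $t,t'$ in turn. If $t\cat x$ and $t'\cat x$ are not
  equivalent, prolong $x$ along a row witnessing this until they are
  separated. Both alternatives persist when $x$ is prolonged.
\end{proof}

\begin{Def}\label{def:prepared}
  The condition $p$ is {\em prepared} (for $F$ and $\xi$) if there are
  boundaries $0=\ell_0<\ell_1<\dots$, natural numbers $k_j$, and an increasing
  sequence of finite sets $C_j$ with union $D$ and $d_0\in C_0$, such that the
  following holds. We call $[\ell_j,\ell_{j+1})$ the $j$-th {\em stage}.
  \begin{enumerate}
    \item[(a)] Stage $j$ contains two disjoint nonempty {\em groups} of
      consecutive blocks. Each creature in these groups has the form
      \[
        \{x^0\}\cup\{x^0\cut{c}x^1:\ c\in C_j\},\qquad
        \text{where }x^0\rs R=x^1\rs R.
      \]
      We call such a creature a {\em switch}. It contains
      $x^1=x^0\cut{d_0}x^1$.
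    \item[(b)] For each switch in stage $j$ and each history $t$ ending where
      the switch starts, $t\cat x^0$ and $t\cat x^1$ are separated below $k_j$.
    \item[(c)] If a group in stage $j$ starts at $m$ and has $L$ switches, then
      $2^L>j\cdot|\poss(p,m)|$.
    \item[(d)] Any two histories of length $\ell_j$ are separated or
      equivalent.
  \end{enumerate}
\end{Def}

\begin{Lem}\label{lem:prepare}
  There is a prepared $q\leq p$ with $\dom(q)=\dom(p)$.
\end{Lem}

\begin{proof}
  Let $(E_j)_{j\in\omega}$ be an increasing sequence of finite sets with union
  $\dom(p)$ and $d_0\in E_0$. Set $C_j=E_j\cap D$. We build $q$ from left to
  right, using boundaries of $p$ only. Stage $j$ begins with a padding of a
  creature of $p$ that is decisive for $E_j$. Then come the two groups. The
  length of a group is fixed when it starts, according to~(c). Each switch
  comes from~\ref{lem:uniform}(1), applied to $C_j$ and to the histories of
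  $q$ constructed so far. The stage ends with a creature consisting of a
  single row, given by~\ref{lem:uniform}(2). Finally we choose $k_j$ large
  enough for~(b).
\end{proof}

A {\em setting} of a group chooses $x^0$ or $x^1$ in each of its switches.

\begin{Lem}\label{lem:escape}
  Let $p$ be prepared, fix a group in stage $j$, and let
  $S\subseteq2^{k_j}$ have at most $j$ elements. Then there is a setting of
  the group such that $F(w)\rs k_j\notin S$ for every $w\in[p]$ that follows
  this setting.
\end{Lem}

\begin{proof}
  Let the group start at $m$. Fix $t\in\poss(p,m)$ and $s\in S$. If
  $\sigma\neq\sigma'$ are settings, apply~(b) to the first switch where they
  differ. This shows that $t\cat\sigma$ and $t\cat\sigma'$ are separated below
  $k_j$. So there is at most one $\sigma$ for which some branch $w$ through
  $t\cat\sigma$ has $F(w)\rs k_j=s$. Altogether at most
  $j\cdot|\poss(p,m)|$ settings are excluded, and by~(c) some setting remains.
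\end{proof}

\section{There is no large strong measure zero set}\label{sec:run}

We first replace a name for a large set by a single prepared condition and
its twins.

\begin{Lem}\label{lem:twins}
  Assume that $p_0$ forces $\dot X\subseteq2^\omega$ and $|\dot X|=\lambda$.
  Then there are $\xi$, $F$ and a prepared $p\leq p_0$, with $R$ and $D$ as in
  Section~\ref{sec:read}, such that the following holds. For each
  $\zeta<\lambda$ there is a twin $p^*$ of $p$ whose isomorphism $\pi$ fixes
  $R$, maps $D$ above $\zeta$, and satisfies
  \[
    p^*\Vdash F(\dot g\circ\pi)\in\dot X.
  \]
\end{Lem}

\begin{proof}
  Let $\xi<\lambda$ have uncountable cofinality. Since $W_\xi$ is forced to
  have size less than $\lambda$, Theorem~\ref{thm:proper} gives
  $p_\xi\leq p_0$ and $F_\xi$ with
  \[
    p_\xi\Vdash F_\xi(\dot g\rs\dom(p_\xi))\in\dot X\setminus W_\xi.
  \]
  By Lemma~\ref{lem:prepare} we may take $p_\xi$ to be prepared. By Fodor's
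  lemma, the sets $\dom(p_\xi)\cap\xi$ have a common bound below $\lambda$ for
  stationarily many $\xi$. By Assumption~\ref{asm}, $\lambda$ many of them are
  equal to one set $R$. There are only $\aleph_1$ many isomorphism types of
  pairs $(p_\xi,F_\xi)$, so $\lambda$ many of the remaining pairs have the
  same type. Their order isomorphisms fix the initial segment $R$. Let $(p,F)$
  be one of these pairs, and let $p^*$ be one of the $p_\xi$ with $\xi$ above
  $\zeta$ and above $\dom(p)$.
\end{proof}

For the next two lemmas we fix the following situation:
\begin{equation}\label{eq:sit}
  \parbox{0.85\columnwidth}{\raggedright
    $p$ is prepared, $q\leq p$, and every boundary of $q$ is one of the
    $\ell_j$. The condition $p^*$ is a twin of $p$ whose isomorphism $\pi$
    fixes $R$ and maps $D$ above all elements of $\dom(q)$.}
\end{equation}
By Lemma~\ref{lem:freeze}, the requirement on the boundaries can be met by
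strengthening $q$ without changing its domain.

Let $q\oplus p^*$ have the domain $\dom(q)\cup\pi[D]$ and the blocks of $q$.
Its $b$-th creature consists of the rows $v$ such that $v\rs\dom(q)\in q(b)$
and $v\circ\pi$ is a $p$-row. For a row $y$ with coordinates $\dom(q)$, let
$y^+$ be its extension given by $y^+(\pi(\alpha),n)=y(\alpha,n)$ for
$\alpha\in D$. For $E\subseteq\dom(q)$, set $E^+=E\cup\pi[E\cap D]$.

\begin{Lem}\label{lem:sum}
  If $d_0\in E$ and $(z,Y)$ is a witness for $E$ in $q(b)$, then
  $(z^+,\{y^+:y\in Y\})$ is a witness for $E^+$ in the $b$-th creature of
  $q\oplus p^*$. So $q\oplus p^*$ is a condition below $q$ and $p^*$.
\end{Lem}

\begin{proof}
  Rows of $q(b)$ restrict to $p$-rows, so $y^+$ is in the new creature for
  each $y\in q(b)$. In particular, $z^+$ is. Let $v=z^+\cut{c}y^+$ with
  $y\in Y$ and $c\in E^+$. If $c\in E$, then
  \[
    v\rs\dom(q)=z\cut{c}y\qquad\text{and}\qquad
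    v\circ\pi=(z\cut{\min(c,d_0)}y)\rs\dom(p).
  \]
  If $c=\pi(d)$ with $d\in E\cap D$, then
  \[
    v\rs\dom(q)=z\qquad\text{and}\qquad
    v\circ\pi=(z\cut{d}y)\rs\dom(p).
  \]
  In both cases $v$ is in the new creature. Property~\eqref{eq:big} is copied
  from $d$ to $\pi(d)$.
\end{proof}

We now show that the real read by $p^*$ can run away from a cover read by
$q$. The numbers $k_j$ are those of Definition~\ref{def:prepared}, so they do
not depend on $q$.

\begin{Lem}\label{lem:run}
  Assume~\eqref{eq:sit}, and let $s_j:[q]\to2^{k_j}$ be continuous for each
  $j$. Then there are $r\leq q,p^*$ and $j_0$ such that
  \[
    F(v\circ\pi)\rs k_j\neq s_j(v\rs\dom(q))
    \qquad\text{for all }v\in[r]\text{ and }j\geq j_0.
  \]
\end{Lem}

\begin{proof}
  {\bf Making $q$ small:}\\
  Let $(E_i)_{i\in\omega}$ be an increasing sequence of finite sets with union
  $\dom(q)$ and $d_0\in E_0$. We find $q'\leq q$ with the same domain and with
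  boundaries $0<m_0<m_1<\dots$, where $m_i=\ell_{j_i}$, such that:
  \begin{enumerate}
    \item[(i)] Below $m_0$, the condition $q'$ has a single row. Its creature
      on $[m_i,m_{i+1})$ is $K(z_i,Y_i,E_i)$, where $(z_i,Y_i)$ is a witness
      for $E_i$.
    \item[(ii)] $E_i\cap D\subseteq C_{j_i}$ and
      $|E_i|\cdot|\poss(q',m_i)|\leq j_i$.
    \item[(iii)] For $w\in[q']$ and $j<j_{i+1}$, the value $s_j(w)$ depends
      only on $w^{<m_{i+1}}$.
  \end{enumerate}
  Fix $w^*\in[q]$, to be used below $m_0$ and for all padding. Choose a
  boundary $m_0>0$ of $q$ that is large enough for~(ii). Given $m_i$, choose a
  block of $q$ beyond $m_i$ whose creature is decisive for $E_i$. Take it so
  late that the values $s_j(w)$, for $j<j_i$ and $w\in[q]$, are determined by
  the part of $w$ before this block. Let $(z_i,Y_i)$ be a witness in that
  creature. The number $|\poss(q',m_{i+1})|$ is now known, since padding does
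  not change it. So we can choose a boundary $m_{i+1}$ of $q$ after this block
  that satisfies~(ii). Then we pad the witness to $[m_i,m_{i+1})$.

  All branches of $q'$ agree between $m_{i+1}$ and the next chosen block,
  which gives~(iii). Note that~\eqref{eq:sit} holds for $q'$ as well.

  {\bf Choosing the settings:}\\
  Let $j_i\leq j<j_{i+1}$. By~(iii) we may apply $s_j$ to histories of $q'$ of
  length $m_{i+1}$. For $y\in Y_i$ we set
  \begin{align*}
    S_j&=\{s_j(t\cat z_i):\ t\in\poss(q',m_i)\},\\
    S_j^y&=\{s_j(t\cat(z_i\cut{c}y)):\ t\in\poss(q',m_i),\ c\in E_i\}.
  \end{align*}
  By~(ii), each of these sets has at most $j$ elements. We make no claim about
  the size of their union. Lemma~\ref{lem:escape} gives a setting $\sigma_j$
  of the first group of stage $j$ that escapes $S_j$. For each $y\in Y_i$ it
  also gives a setting $\sigma_j^y$ of the second group that escapes $S_j^y$.

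  {\bf The condition $r$:}\\
  We modify the rows $z_i^+$ and $y^+$ ($y\in Y_i$) to rows $\hat z_i$ and
  $\hat y$. Only the entries at coordinates in $\pi[D]$ and at levels inside
  switches are changed. In each stage $j$ with $j_i\leq j<j_{i+1}$ we require:
  \begin{itemize}
    \item On the first group, $\hat z_i\circ\pi$ and all $\hat y\circ\pi$
      follow $\sigma_j$.
    \item On the second group, $\hat z_i\circ\pi$ chooses $x^0$ in every
      switch, and $\hat y\circ\pi$ follows $\sigma^y_j$.
  \end{itemize}
  This does not conflict with the entries at $R$. All rows of a switch agree
  there, and since $q'\leq p$ and $\min(E_i)\leq d_0$, the rows of $q'$ have
  these same entries. If some $y\in Y_i$ has other entries at coordinates of
  $R$ below $\min(E_i)$, we first replace them by those of $z_i$, which does
  not change $K(z_i,Y_i,E_i)$.

  Let $r$ have the blocks of $q'$. Below $m_0$ it has the single row given by
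  $(w^*)^+$. Its creature on $[m_i,m_{i+1})$ is
  \[
    K(\hat z_i,\{\hat y:\ y\in Y_i\},E_i^+).
  \]

  {\bf $r$ is a condition:}\\
  We check~\eqref{eq:big} for $E_i^+$. Nothing was changed at the coordinates
  in $E_i$. Let $d\in E_i\cap D$, and let $n$ satisfy
  $\{y(d,n):y\in Y_i\}=f_d(n)$. Then the branches of $q'$, and hence those of
  $p$, take at least three values at $(d,n)$. The rows of a switch take at most
  two values at any entry. So $n$ is not inside a switch, and
  $\hat y(\pi(d),n)=y(d,n)$ for all $y\in Y_i$. Since the sets $E_i^+$
  increase to $\dom(r)$, we get~\eqref{eq:cond}.

  {\bf $r$ is below $q$ and $p^*$:}\\
  By Lemma~\ref{lem:sum}, the unmodified rows belong to $q'\oplus p^*$. The
  modification does not touch $\dom(q)$, so $r\leq q'$. For $r\leq p^*$ it
  remains to check that on each switch, $v\circ\pi$ is a row of that switch
  whenever $v$ is a row of $r$ on $[m_i,m_{i+1})$. This is clear on the first
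  group of a stage, and for $v=\hat z_i$. So let $v=\hat z_i\cut{c}\hat y$, and
  consider a switch in the second group of stage $j$, where $\sigma^y_j$
  chooses $x^e$. If $c\in E_i$, then $v\circ\pi$ equals $x^e$ there. If
  $c=\pi(d)$, then it equals $x^0\cut{d}x^e$. This is a row of the switch,
  because $d\in E_i\cap D\subseteq C_j$ by~(ii).

  {\bf Running away:}\\
  Let $v\in[r]$ and $j_i\leq j<j_{i+1}$. Consider the row of $v$ on
  $[m_i,m_{i+1})$.

  If it is $\hat z_i\cut{c}\hat y$ with $c\in E_i$, then
  $s_j(v\rs\dom(q))\in S^y_j$. All of $\pi[D]$ lies above the cut, so
  $v\circ\pi$ follows $\sigma^y_j$. Hence $F(v\circ\pi)\rs k_j\notin S^y_j$.

  Otherwise the row agrees with $z_i$ on $\dom(q)$, so
  $s_j(v\rs\dom(q))\in S_j$. Since $v\circ\pi$ follows $\sigma_j$, we get
  $F(v\circ\pi)\rs k_j\notin S_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gbc}]
  By Lemma~\ref{lem:cc}, Theorem~\ref{thm:proper} and
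  Corollaries~\ref{cor:meager} and~\ref{cor:small}, it remains to show that no
  set of size $\lambda$ has strong measure zero. Assume that $p_0$ forces
  $\dot X$ to be such a set. Take $p$ and $F$ from Lemma~\ref{lem:twins}, and
  let $\bar k$ be the sequence from Definition~\ref{def:prepared}. Some
  $q\leq p$ reads a $\bar k$-cover of $\dot X$, by a function with components
  $s_j$. Use Lemmas~\ref{lem:freeze} and~\ref{lem:twins} to
  arrange~\eqref{eq:sit}, with $p^*\Vdash F(\dot g\circ\pi)\in\dot X$. The
  condition $r$ of Lemma~\ref{lem:run} forces that this element of $\dot X$
  extends only finitely many terms of the cover. This is a contradiction.
\end{proof}

\section{There is no large perfectly meager set}\label{sec:pm}

\begin{proof}[Proof of Theorem~\ref{thm:pm}]
  Assume that $p_0$ forces $\dot X$ to be perfectly meager and of size
  $\lambda$. Take $p$ and $F$ from Lemma~\ref{lem:twins}.

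  {\bf The perfect set:}\\
  In a generic extension with $p\in G$, set
  \[
    T=\{w\in[p]:\ w\rs R=g\rs R\}\qquad\text{and}\qquad H=F[T].
  \]
  These are nonempty compact sets. For a history $t$ of $p$, let $T_t$ be the
  set of elements of $T$ that extend $t$.

  If $t,t'$ have length $\ell_j$ and both $T_t$ and $T_{t'}$ are nonempty,
  then the same rows on $[\ell_j,\omega)$ extend $t$ and $t'$ to elements of
  $T$. So by~\ref{def:prepared}(d), the sets $F[T_t]$ and $F[T_{t'}]$ are
  disjoint or equal. Finitely many of these compact sets cover $H$. Therefore
  \begin{equation}\label{eq:open}
    F[T_t]\text{ is open in }H\text{ for every }t\in\poss(p,\ell_j).
  \end{equation}

  Let $w\in T$. If we change $w$ on one switch, once to $x^0$ and once to
  $x^1$, we get two elements of $T$ with different values under $F$,
  by~\ref{def:prepared}(b). For later and later switches, these elements
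  converge to $w$. So $F(w)$ is not isolated in $H$, and $H$ is perfect.

  {\bf Avoiding a meager set:}\\
  So $p$ forces that $\dot X\cap\dot H$ is covered by closed nowhere dense
  subsets $\dot N_i$ ($i\in\omega$) of $\dot H$. Let $q\leq p$ read the
  sequence of the sets
  \[
    \{s\in2^{<\omega}:\ \text{no element of }\dot N_i\text{ extends }s\},
  \]
  by a function with components $A_i$. Arrange~\eqref{eq:sit} as before, with
  $p^*\Vdash F(\dot g\circ\pi)\in\dot X$, and set $r=q\oplus p^*$. Then $r$
  forces $F(\dot g\circ\pi)\in\dot X\cap\dot H$. Consider the open sets
  \[
    O_i=\{v\in[r]:\ \text{some initial segment of }F(v\circ\pi)
      \text{ is in }A_i(v\rs\dom(q))\}.
  \]
  If they are dense in $[r]$, then Lemma~\ref{lem:freeze} gives a condition
  below $r$ forcing $F(\dot g\circ\pi)\notin\bigcup_i\dot N_i$, and we have a
  contradiction.

  To show density, let $v$ be a history of $r$. Its length is some $\ell_j$.
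  Set $t=v\rs\dom(q)$ and $t^*=v\circ\pi$. These are histories of $q$ and of
  $p$, and they agree on $R$. Let $G$ be generic with $q\wedge t\in G$, and
  work in $V[G]$. Replacing the initial part of $g\rs\dom(p)$ by $t^*$ gives
  an element of $T_{t^*}$. So by~\eqref{eq:open} there is a $w\in T_{t^*}$
  with $F(w)\notin N_i$. Choose an initial segment $s$ of $F(w)$ with
  $s\in A_i(g\rs\dom(q))$.

  By continuity there is a boundary $m>\ell_j$ of $q$ such that these two
  properties of $s$ depend only on $w^{<m}$ and $(g\rs\dom(q))^{<m}$. Both
  histories are in $V$, and they agree on $R$. So together they define a
  history of $r$ that extends $v$, and all branches through it lie in $O_i$.

  Hence every perfectly meager set in the extension has size less than
  $\lambda$. By Corollary~\ref{cor:small} it has strong measure zero.
\end{proof}

\begin{uRem}
  The inclusion in Theorem~\ref{thm:pm} is proper: there is a nonmeager set of
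  size $\aleph_1$, and it has strong measure zero.

  Our method needs $|W_\xi|<\lambda$ and a linear order of the coordinates.
  It therefore does not decide whether the generalized Borel conjecture is
  consistent with $\cont=\aleph_{\omega+1}$ or with singular $\cont$, nor
  whether $\SN=[2^\omega]^{<\kappa}$ is consistent with
  $\aleph_2<\kappa<\cont$.
\end{uRem}

\end{document}
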